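\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\title{Anthropic tuning of the weak scale and of $m_u/m_d$:\\ a bound on the total weight of exotic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bound is derived on the total probability of exotic domains in the two-Higgs-doublet landscape of Barr and Khan. Domains with positive $\mu^2$ were the main loophole in their argument. It is shown that the weight of such a domain falls at least as fast as $m_e^{3/2}$, because very light electrons keep gas from shedding its primordial radiation. Together these domains weigh less than the island containing ours. Domains with a light $s$ quark, however, are not rare in the original model: their weight grows as the $4/9$ power of the largest available Higgs expectation value. For two or more doublets, such a runaway is absent exactly when the charged leptons and the down-type quarks get mass from different doublets. In the flipped two-doublet model, under stated viability criteria, our island then carries at least $93\%$ of the probability, independently of the cutoff.
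\end{abstract}

\section{Introduction}

The Higgs mass parameter $\mu^2$ lies in the narrow window where nuclei and atoms exist. Agrawal, Barr, Donoghue and Seckel proposed that this is a selection effect in a universe with many domains \cite{abds}. Barr and Khan \cite{bk} (BK) carried the idea over to two Higgs doublets. If the whole mass matrix varies among domains while the dimensionless couplings stay fixed, then the expectation values $v_u$ and $v_d$ vary independently. BK found that the viable domains form a few islands, and that on ours $m_u$ and $m_d$ are comparable. This would account for both the weak scale and $m_u\sim m_d$.

The argument works only if the other islands carry little probability, and two gaps remained. BK could not exclude the part of the $\mu^2>0$ region with $m_e<20$ eV, which they identified as the main loophole. They also left open the viability of domains with a light $c$ or $s$ quark, setting them aside because the probability density there appeared lower than ours.

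Other work bears on both gaps. Arkani-Hamed, Dimopoulos and Kachru argued that sphalerons erase the baryon asymmetry when $\mu^2>0$ \cite{adk}. This depends on when the asymmetry is made and on freeze-out near a strongly coupled transition. The existence of ordinary hydrogen-burning stars requires $m_e>250$ eV or so \cite{bt,schellekens}, but nuclear physics is not ordinary when $\mu^2>0$ \cite{qs}. Structure formation with Higgs masses near the cutoff was studied, in a different model, in \cite{arv}. Jaffe, Jenkins and Kimchi showed that carbon is unstable when nuclei are made from two light quarks of equal charge \cite{jjk}. They also found a new viable band, and left worlds with three light flavors undecided. Runaways to a large weak scale are known when Yukawa couplings scan \cite{gjp,hpr}. None of these works bounds the total probability of the exotic domains in the BK landscape.

In this paper we obtain such a bound. There are three results.

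First, the whole $\mu^2>0$ region has at most half the weight of our island in the model of BK. This uses neither sphalerons nor nuclear reaction rates, and it closes their main loophole.

Second, the other gap cannot be closed by probabilities in that model, because the weight of the light-$s$ domains grows with the cutoff. For any number of doublets we determine which assignments of fermions to doublets avoid this. Only one two-doublet model avoids it and lets $m_u/m_d$ scan. It is the ``flipped'' model \cite{branco}, in which the charged leptons couple to $H_u$.

Third, in the flipped model all exotic domains together have weight at most $1.1$, in units where our island has weight at least $15$. The light-$c$ and light-$s$ domains that pass three simple tests are counted here as fully viable. If the deuteron and diproton criteria of BK are added, the probability of $0.1<m_u/m_d<0.65$ is at least $2/3$, with no conditioning on the sign of $\mu^2$ or on which quarks are light.

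The inequalities below are derived from stated inputs. The inputs are physical estimates of the kind used in \cite{abds,bk}, so the numerical coefficients inherit uncertainties of order one. Section 2 gives the viability criteria, section 3 the weights for $\mu^2<0$, and section 4 the weight for $\mu^2>0$ and the total.

\section{Physics in the plane of the light quark masses}

Up-type quarks couple to $H_u$ and down-type quarks to $H_d$. The charged leptons couple to $H_d$ in the type II model of BK, and to $H_u$ in the flipped model. The light doublet $H$ has potential $\mu^2|H|^2+\lambda|H|^4$ and expectation value $v$, with $v_u=v\sin\beta$ and $v_d=v\cos\beta$. Like BK, we neglect the running of $\lambda$ and of the Yukawa couplings.

A subscript $0$ denotes our domain. We use $v_0=174$ GeV, $\lambda=0.129$, and quark masses evolved to 2 GeV:
\begin{equation}
\begin{gathered}
m_{u0}=2.16\ {\rm MeV},\quad m_{d0}=4.70\ {\rm MeV},\quad m_s/m_d=19.9,\quad m_c/m_u=509,\\
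m_{b0}=5.0\ {\rm GeV},\quad m_{t0}=300\ {\rm GeV}.
\end{gathered}
\end{equation}
Following BK we take $Y_b\simeq Y_t$, so that $\tan\beta_0=60$ and $k\equiv Y_d/Y_u=130$. Then $Y_e=1.76\times10^{-4}$ in the type II model and $2.94\times10^{-6}$ in the flipped model.

The QCD scale depends on the heavy quark thresholds \cite{jjk,hpr}, and this must be kept. Let $\ell\times1$ GeV be the scale at which $\alpha_s$ takes the value it has at 1 GeV in our domain. With $\alpha_s$ fixed at the cutoff, one-loop running gives $\ell^{11}\propto\prod_q\max(m_q,\ell\ {\rm GeV})^{2/3}$. In terms of the reduced masses $\hat m=m/\ell$, which control nuclear physics,
\begin{equation}\label{ell}
\ell=\prod_q\left[\frac{\max(\hat m_q,1\ {\rm GeV})}{\max(m_{q0},1\ {\rm GeV})}\right]^{2/21}.
\end{equation}
We write $x=\hat m_u$ and $y=\hat m_d$, both in MeV. The $t$, $c$ and $u$ quarks are above threshold for $x>0.0072$, $1.96$ and $1000$ respectively. The $b$ quark is above threshold for $y>0.94$.

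\subsection{The case of $\mu^2<0$}

We impose three necessary conditions.
\begin{itemize}
\item[(a)] Nuclei can be localized in molecules and solids. We use the conventional limit $m_e/m_N<1/81$ \cite{bt,tegmark}, where $m_N$ is the nucleon mass. Thus $\hat m_e<11.6$ MeV. Nuclear stability gives a similar limit \cite{jenkins}.
\item[(b)] Hydrogen exists. Some baryon of unit charge is stable, also against capture of its atomic lepton.
\item[(c)] Complex nuclei exist. Damour and Donoghue found that they are unbound, at $95\%$ confidence, if $m_u+m_d$ exceeds $1.64$ times its observed value \cite{dd}. Since the strong force is flavor blind, we require the two smallest reduced quark masses to sum to less than $11.3$ MeV.
\end{itemize}

The two lightest quarks are $u$ and $d$ when $y/509\le x\le19.9\,y$. There we use
\begin{equation}\label{np}
\hat m_n-\hat m_p=0.9\,(y-x)-1.0\ {\rm MeV},
\end{equation}
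which has the electromagnetic term of \cite{bmw} and reproduces the observed splitting. Condition (b) becomes $y>1.11+1.26x$ in the flipped model, where $\hat m_e=0.237x$. It becomes $y>1.26+1.14x$ in the type II model. With $x+y<11.3$ this defines the \emph{nucleon island}. All other domains will be called exotic.

A lower bound on the weight of the island needs a sufficient condition. We assume that the part of it with $x+y\le6.86$, where the pion is no heavier than ours, is as viable as our domain.

\subsection{Exotic domains with light $c$ or $s$ quarks}

For $x<y/509$ the two lightest quarks are $u$ and $c$. Condition (c) gives $\hat m_c<11.3$. The lightest baryon of unit charge is the proton, and it must not decay to $\Sigma_c^{++}$. BK estimate that this requires $y<\hat m_c+\hat m_e+5.1$. That estimate is generous, since it is based on a larger electromagnetic splitting than Eq.~(\ref{np}). In the flipped model $\hat m_e$ is negligible here, so the light-$c$ domains lie in
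\begin{equation}\label{lc}
\hat m_c<y<\hat m_c+5.1,\qquad \hat m_c<11.3 .
\end{equation}

For $x>19.9\,y$ the two lightest quarks are $d$ and $s$, and (c) gives $y<0.541$. At large $x$ the lightest baryon is $\Sigma^-$, so (b) holds. In the type II model (a) holds as well, and nothing limits $x$. In the flipped model the electron mass grows with $x$, and (a) gives
\begin{equation}\label{ls}
y<\min(x/19.9,\ 0.541),\qquad x<49 .
\end{equation}

In all three regions, and however the leptons couple, (a)--(c) imply $y<30$.

\subsection{The case of $\mu^2>0$}

Here all six quarks are light, so Eq.~(\ref{ell}) gives $\ell=0.49$ and $m_N<0.5$ GeV. The quark condensates add a term $-2\kappa v$ to the potential. Therefore $v\le\kappa/\mu^2$, and
\begin{equation}\label{me}
m_e\le\frac{Y_e\kappa}{\mu^2}\times
\begin{cases}\cos\beta&\text{(type II)},\\ \sin\beta&\text{(flipped)}.\end{cases}
\end{equation}
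We scale the condensate from our domain as $(0.272\,\ell\ {\rm GeV})^3$. With $Y_t=Y_b=1.72$ at low energy and $\sin\beta+\cos\beta\le\sqrt2$, this gives $\kappa\le3\times10^{-3}$ GeV$^3$, three times the value used by BK.

We make no assumption about which nuclei are stable in these domains. We require only that planets are not torn apart, $\rho_\Lambda<A\alpha^3m_e^3m_N$ \cite{bk}, where $A$ is the mean baryon number of a nucleus, and that gas can cool. The second condition is treated in section 4.

Close to $\mu^2=0$ the condensate competes with the potential and the $W$ is lighter than the hadrons. To be safe we count the whole strip $-0.1\ {\rm GeV}^2<\mu^2<0$ as viable and exotic.

\section{Probability distributions for $\mu^2<0$}

Write the mass matrix as $a_0+\vec a\cdot\vec\tau$, with the flat prior of BK and cutoff $M_*$. Its eigenvalues are $\mu^2=a_0-|\vec a|$ and $M_>^2=a_0+|\vec a|$, and the polar angle of $\vec a$ is $2\beta$. Hence
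\begin{equation}
da_0\,d^3a\propto(M_>^2-\mu^2)^2\,dM_>^2\,d\mu^2\,d\cos^2\!\beta .
\end{equation}
The integral over $M_>^2$ is constant for $|\mu^2|\ll M_*^2$ and decreases for larger positive $\mu^2$. We therefore define the weight of a region as
\begin{equation}\label{W}
W=\int w\;d\mu^2\,d\cos^2\!\beta ,
\end{equation}
where $w$ is the number of observers relative to our domain. For $\mu^2<0$ we take $w\le1$, and $w=0$ if any of (a)--(c) fails. The strip next to $\mu^2=0$ thus has $W_0\le0.1$ GeV$^2$.

With $\mu^2=-2\lambda v^2$, the measure is $2\lambda\,d(v_u^2)\,d(v_d^2)/v^2$, as found by BK. Now pass to reduced masses. The measure per unit $\ln m_u$ and $\ln m_d$ is homogeneous of degree two, which gives a factor $\ell^2$. By Eq.~(\ref{ell}), the Jacobian from $(\ln x,\ln y)$ to $(\ln m_u,\ln m_d)$ is $J=1+2n_h/21$, where $n_h$ is the number of quarks above threshold. Thus
\begin{equation}\label{dW}
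dW=w\,C\,\ell^2J\,\frac{xy\,dx\,dy}{x^2+y^2/k^2},\qquad
C=\frac{8\lambda}{Y_d^2}\ {\rm MeV}^2=0.393\ {\rm GeV}^2 .
\end{equation}

\subsection{The nucleon island}

Put $\xi=x/y=m_u/m_d$. For $x>0.0072$ and $y>0.94$ one has $J\ge25/21$ and $\ell^2\ge(0.0893\,\xi y^2)^{4/21}$, with equality on the island for $x<1.96$. Integrating over $y_-(\xi)<y<y_+(\xi)$ with $w=1$ gives
\begin{equation}\label{island}
W\ge0.123\ {\rm GeV}^2\int d\xi\;\xi^{-17/21}\,\phi\,\Delta,\qquad
\phi=\frac{\xi^2}{\xi^2+k^{-2}},\quad \Delta=y_+^{50/21}-y_-^{50/21}.
\end{equation}
Take $y_+=6.86/(1+\xi)$ and $y_-=1.27/(1-1.27\xi)$. This region is viable in both models. Since $\phi$ increases and $\Delta$ decreases with $\xi$, each is bounded below on an interval by its value at one end. Table I lists these bounds, rounded down.

\begin{center}
{\small
\begin{tabular}{c|cccccc}
$\xi$ & .016--.032 & .032--.064 & .064--.128 & .128--.256 & .256--.4 & .4--.5\\ \hline
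$\int\xi^{-17/21}d\xi$ & 0.33 & 0.38 & 0.43 & 0.50 & 0.35 & 0.19\\
$\phi$ & 0.81 & 0.94 & 0.98 & 0.99 & 0.99 & 0.99\\
$\Delta$ & 88 & 82 & 70 & 52 & 34 & 17
\end{tabular}}

\vspace{0.2cm}
{\bf Table I}
\end{center}

The products sum to $123$, so the weight of the nucleon island satisfies
\begin{equation}\label{WN}
W_N>15\ {\rm GeV}^2 .
\end{equation}
For an upper bound, use $\xi<1$, $y<11.3$, $\ell^2<1.71$ and $J\le9/7$ in Eq.~(\ref{dW}). This gives $W_N<300$ GeV$^2$.

\subsection{The runaway of the type II model}

Consider the strip $y<0.541$, $x>1000$, which passes (a)--(c) in the type II model. The $u$, $c$ and $t$ quarks are heavy, so $J=9/7$ and $\ell^2=0.147\,x^{4/7}$. Since $v/v_0=\ell x/2.16$, this is $\ell^2=0.32\,(v/v_0)^{4/9}$. With $w=1$, the weight up to an expectation value $v_{\max}$ is
\begin{equation}\label{run}
C\cdot\frac97\cdot\frac{0.541^2}{2}\int\ell^2\,\frac{dx}{x}
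\simeq0.04\left(\frac{v_{\max}}{v_0}\right)^{4/9}{\rm GeV}^2 .
\end{equation}
For $v_{\max}=10^{16}$ GeV this is $5\times10^4$ GeV$^2$, more than $150$ times $W_N$.

The reason is simple. At fixed $v_d$, raising $v$ relaxes the tuning of $\mu^2$ by just the factor that it costs in $\cos^2\beta$. The heavier up-type quarks then raise the QCD scale, and with it the allowed range of $v_d$.

So the light-$s$ domains cannot be dismissed as rare. They may be non-viable, but the result of \cite{jjk} does not settle this, since the part of the strip where $b$ is also light grows with the same power. The strip is much reduced if $\lambda$ runs to zero at an intermediate scale. In either case the type II argument needs further input, about exotic nuclei or about very high energies.

The same reasoning classifies all models with $n_H\ge2$ doublets in which each type of fermion couples to one doublet. Assume that the prior for the Hermitian mass matrix gives $\mu^2$ and the light eigenvector a joint density bounded above and below, relative to $d\mu^2$ times the invariant measure. In the invariant measure the ratios $v_i^2/v^2$ are uniform on the simplex, so up to bounded factors
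\begin{equation}
dW\propto v^{-2(n_H-1)}\prod_{i=1}^{n_H}d(v_i^2).
\end{equation}
Suppose $j$ of the $v_i$ are bounded by a constant times $\ell$. The weight of an octave $V<v<2V$ is then of order $\ell^{2j}V^{2-2j}$.

By section 2, conditions (a)--(c) bound the expectation values of the doublets that couple to the charged leptons and to the down-type quarks. By Eq.~(\ref{ell}), $\ell$ then grows no faster than $V^{2/9}$. There are two cases.

If the two doublets are different, then $j\ge2$. An octave weighs at most of order $V^{-10/9}$, and the sum over octaves converges.

If they are the same, there are domains passing (a)--(c) with $j=1$ and arbitrarily large $V$. These are the strip above if the up-type quarks couple to another doublet, and the nucleon island itself if they do not. Every octave then has weight bounded away from zero, and the sum diverges.

Thus \emph{the total weight of the $\mu^2<0$ domains passing (a)--(c) stays finite as $M_*\to\infty$ if and only if the charged leptons and the down-type quarks couple to different doublets.} For two doublets this leaves the lepton-specific model, in which $m_u/m_d$ does not scan, and the flipped model.

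\subsection{Exotic domains in the flipped model}

In the light-$s$ region (\ref{ls}) one has $J\le25/21$. Also $\ell^2\le1.36$ for $x<10.8$, and $\ell^2=0.55\,x^{8/21}$ for $10.8<x<49$, which rises to $2.42$. Dropping $y^2/k^2$ from Eq.~(\ref{dW}) gives
\begin{equation}\label{Ws}
W_s\le\frac{25}{21}\,C\left[1.36\,\frac{0.543^2}{4}+\frac{0.541^2}{2}\cdot\frac{21}{8}\,(2.42-1.36)\right]
<0.24\ {\rm GeV}^2 .
\end{equation}

In the light-$c$ region (\ref{lc}) one has $x<0.0222$ and $y<16.4$, so $\ell^2<0.522$ and $J\le25/21$. We drop $x^2$ from the denominator and use $m=\hat m_c=509x$ as the variable:
\begin{equation}\label{Wc}
W_c\le\frac{25}{21}\,(0.522)\,C\left(\frac{k}{509}\right)^{2}
\int_0^{11.3}m\ln\!\left(1+\frac{5.1}{m}\right)dm<0.60\ {\rm GeV}^2 .
\end{equation}
The integral equals $37.4$.

Every domain that passes (a)--(c) in this model has $v<7$ TeV. These bounds therefore do not depend on the cutoff or on the potential at large field values.

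\section{Simultaneous tuning of $\mu^2>0$ and of the vacuum energy}

By Eqs.~(\ref{me}) and (\ref{W}), the weight of the $\mu^2>0$ region is cutoff independent if $w$ falls faster than $m_e$ as $m_e\to0$. We now show that it does.

We follow Martel, Shapiro and Weinberg \cite{msw} in taking $\rho_\Lambda$ positive with a flat prior, and in counting observers by the amount of matter that condenses. Put $z=\rho_\Lambda/\rho_{\Lambda0}$. Let $F_h(z)\le1$ be the fraction of matter in halos above a fixed minimum mass, and let $Z=\int F_h\,dz$. The dark matter and the primordial spectrum do not scan, so we use the same $F_h$ in every domain.

Let $F(z)\le F_h(z)$ be the number of baryons that cool in these halos, divided by the number of baryons in the same comoving volume of our domain. Then
\begin{equation}
w=\frac1Z\int_0^\infty F\,dz ,
\end{equation}
where $F=F_h$ for our domain. Equation (10) of \cite{msw}, with shape parameter one, gives $Z=0.63\,\bar\rho\,\delta_{\rm rms}^3/\rho_{\Lambda0}$. For halos of $10^8M_\odot$, the threshold for atomic cooling, $\delta_{\rm rms}\simeq7.4$ when extrapolated with matter-era growth to $\bar\rho=0.45\rho_{\Lambda0}$. Thus $Z>100$.

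\subsection{How much gas can cool}

We treat each gas cloud as spherical and isothermal, losing entropy only by an outward radiative flux through its surface. To fragment, it must cool in about a dynamical time \cite{ro}. For a bound object this is at most of order $H_\Lambda^{-1}$, where $H_\Lambda^2=8\pi G\rho_\Lambda/3$. We require only that the cloud lose half of its primordial entropy within a time $N/H_\Lambda$.

Let $s_b$ be the primordial radiation entropy per baryon. It is $5.9\times10^9$ in our domain. Neutrinos decouple later when $\mu^2>0$ and can take a larger share, so we use $s_b\ge3\times10^9$. Any washout of baryon number only strengthens the bound.

We follow the cloud from the time when the cosmic temperature is $T_1=0.1$ eV and the perturbations are still small. It cannot become hotter than $T_1$ while it keeps half its entropy. Its radiation enthalpy would exceed $0.3\,m_N$ per baryon, and only a relativistic potential well could confine it.

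Let the cloud have radius $r(t)$ and baryon number $B$. Let $M$ be the largest total mass it ever encloses, including dark matter, and define
\begin{equation}
n=B\rho_\Lambda/M .
\end{equation}
Let $L\ge0$ be its luminosity, and $\sigma$ the radiative force on a nucleus and its free electrons per unit energy flux. Gas pressure and rotation act outward, so the surface obeys
\begin{equation}\label{shell}
\ddot r\ge-\frac{GM}{r^2}+H_\Lambda^2r+\frac{\sigma L}{4\pi r^2Am_N}.
\end{equation}

If the surface ever passed $r_1=(GM/H_\Lambda^2)^{1/3}$, it would accelerate outward forever. So a bound cloud has $r\le r_1$, the familiar maximum turnaround radius, and its volume is at most $M/2\rho_\Lambda$. While it keeps half its entropy,
\begin{equation}\label{sdens}
\text{entropy density}\ \ge\ s_b\,n .
\end{equation}
The surface would also escape if it moved outward with $\dot r^2>2GM/r$. Hence $r^2\dot r\le\sqrt2\,GM/H_\Lambda$ at all times.

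Multiply Eq.~(\ref{shell}) by $r^2$ and integrate over a time $N/H_\Lambda$ or less. Since $\dot r>0$ initially,
\begin{equation}
\int r^2\ddot r\,dt=\big[r^2\dot r\big]-2\int r\dot r^2dt\le\frac{\sqrt2\,GM}{H_\Lambda},
\end{equation}
and therefore
\begin{equation}\label{edd}
\int\sigma L\,dt\le\frac{4\pi GMAm_N\tilde N}{H_\Lambda},\qquad\tilde N\equiv N+\sqrt2 .
\end{equation}
This is the Eddington limit averaged over time, with inertia included. It applies to gas falling through the radiation background against Compton drag, and equally to gas that carries its photons along.

The entropy lost is at most $\int L\,dt/T$, and it must reach $s_bB/2$. Let $\Theta$ be the smallest value of $T\sigma$ until it does. Equation (\ref{edd}) then gives
\begin{equation}\label{key}
s_b\,n\,\Theta\le3\tilde NAm_NH_\Lambda .
\end{equation}

It remains to bound $\Theta$. Above the temperature $T_{\rm rec}=0.05\,\alpha^2m_e$ used by BK, the Saha equation leaves every element at least singly ionized. For $T\ll m_e$, therefore, $\sigma$ is at least the Thomson value $8.4\,\alpha^2/m_e^2$.

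For $T>m_e$, a nucleus moving with speed $u$ feels a drag $(4\pi/9)\alpha^2T^2u$ from thermal pairs, times a logarithm of about $2$ \cite{braaten}. The energy flux past it is $2.41\,T^4u$, so $\sigma$ exceeds $\alpha^2/T^2$. We adopt the lower envelope of these two limits,
\begin{equation}\label{sig}
\sigma\ge\frac{\alpha^2}{\max(m_e,T)^2}\qquad(T>T_{\rm rec}).
\end{equation}

There are now three possibilities.
\begin{itemize}
\item[(i)] The cloud reaches $T_{\rm rec}$ before losing half its entropy. The photon entropy density is $0.877\,T^3$, so Eq.~(\ref{sdens}) gives $s_bn\le0.877\,T_{\rm rec}^3$.
\item[(ii)] It stays above $T_{\rm rec}$, and $\Theta$ is attained at $T\le m_e$. The entropy density is then at most $2.41\,T^3$, so $\Theta\ge\alpha^2(s_bn/2.41)^{1/3}/m_e^2$. Equation (\ref{key}) gives
\[
s_bn\le2.41^{1/4}\left(3\tilde NAm_NH_\Lambda m_e^2/\alpha^2\right)^{3/4}.
\]
\item[(iii)] It stays above $T_{\rm rec}$, and $\Theta$ is attained at $T>m_e$. Then $\Theta\ge\alpha^2/T_1$, and $s_bn\le3\tilde NAm_NH_\Lambda T_1/\alpha^2$.
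\end{itemize}

A cloud has $n/\rho_\Lambda$ baryons per unit total mass, and the clouds together have at most the collapsed mass. Hence $F\le F_h\,(0.45/z)\,(n_{\max}/n_{b0})$. Here $n_{\max}$ is the largest of the three bounds on $n$, and $n_{b0}=1.92\times10^{-21}$ eV$^3$ is our present baryon density.

We take $A=4$, $\tilde N=5$, $m_N=0.5$ GeV and $H_\Lambda=1.2\times10^{-33}\sqrt z$ eV. With $m_e$ in eV,
\begin{equation}\label{F}
\frac{F}{F_h}\le\min\left\{1,\ \frac{1.3\times10^{-6}\,m_e^3}{z}+\frac{2.3\times10^{-3}\,m_e^{3/2}}{z^{5/8}}+\frac{5.3\times10^{-9}}{z^{1/2}}\right\}.
\end{equation}

\subsection{The weight of the $\mu^2>0$ region}

Since $0\le F_h\le1$ and $z^{-a}$ is decreasing, the integral of $F_hz^{-a}$ at fixed $Z$ is largest when $F_h$ is a step function. So for $0<a<1$,
\begin{equation}
\frac1Z\int F_h\,z^{-a}dz\le\frac{Z^{-a}}{1-a}.
\end{equation}
For $Z\ge100$ this is at most $0.15$ when $a=5/8$, and $0.2$ when $a=1/2$.

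In the first term of Eq.~(\ref{F}) we use $\min(1,q)\le\sqrt q$. The first two terms then contribute at most $(2.3+3.5)\times10^{-4}\,m_e^{3/2}$ to $w$.

The third term contributes at most $1.1\times10^{-9}$. The planet condition restricts its integral to $z<3\times10^{13}m_e^3$, so it also contributes at most $5.9\times10^{-4}\,m_e^{3/2}$. Altogether,
\begin{equation}\label{w}
w\le\min\left\{1,\Big(\frac{m_e}{143\ {\rm eV}}\Big)^{3/2}\right\}
+1.1\times10^{-9}\min\left\{1,\Big(\frac{m_e}{1.5\times10^{-4}\ {\rm eV}}\Big)^{3/2}\right\}.
\end{equation}

Now insert Eq.~(\ref{me}). One has $\int_0^\infty\min\{1,(\mu_1^2/\mu^2)^{3/2}\}\,d\mu^2=3\mu_1^2$, and both $\sin\beta$ and $\cos\beta$ average to $2/3$ in the measure (\ref{W}). The weight of the entire $\mu^2>0$ region is therefore
\begin{equation}\label{Wp}
W_+\le\frac{Y_e\kappa}{70\ {\rm eV}}\simeq
\begin{cases}7.5\ {\rm GeV}^2&\text{(type II)},\\ 0.13\ {\rm GeV}^2&\text{(flipped)}.\end{cases}
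\end{equation}

Comparison with Eq.~(\ref{WN}) shows that $W_+$ is at most half of $W_N$ in the model of BK, and less than $1\%$ of it in the flipped model. The bound is linear in $\kappa$. Apart from the small last term of Eq.~(\ref{w}), it grows no faster than the square root of $\tilde NA$, or of any factor by which Eq.~(\ref{sig}) overestimates $\sigma$.

\subsection{The total in the flipped model}

The regions considered above cover all values of $\mu^2$ and $\beta$. Adding Eqs.~(\ref{Ws}), (\ref{Wc}) and (\ref{Wp}) and the strip next to $\mu^2=0$ gives
\begin{equation}\label{tot}
W_{\rm exotic}\le W_s+W_c+W_++W_0<1.1\ {\rm GeV}^2 .
\end{equation}
With Eq.~(\ref{WN}),
\begin{equation}\label{main}
P(\text{nucleon island})>\frac{15}{15+1.1}>0.93 .
\end{equation}
On this island $m_u/m_d<0.7$ and $v<3v_0$. If the exotic domains are favored by a further factor $R$, through a different smooth prior or a greater number of observers, the bound becomes $15/(15+1.1R)$.

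Equation (\ref{main}) does not use the two criteria by which BK limited $m_u$ from below. These are that the diproton be unbound, $x+y>0.75\times6.86$, and that the deuteron be stable against beta decay. Their deuteron binding energy is $2.2-5.5\,[(x+y)/6.86-1]$ MeV. With Eq.~(\ref{np}), the second criterion becomes $y<5.11+0.197x$.

If both are imposed, and the remaining triangle is taken as viable, Eq.~(\ref{island}) applies with
\begin{equation}
y_+=\frac{5.11}{1-0.197\xi},\qquad
y_-=\max\left\{\frac{5.145}{1+\xi},\ \frac{1.111}{1-1.263\xi}\right\}.
\end{equation}
The integrand is now nearly flat, as Table II shows, and it vanishes at $\xi=0.641$.

\begin{center}
\begin{tabular}{c|ccccccccc}
$\xi$ & 0.02 & 0.05 & 0.1 & 0.2 & 0.3 & 0.4 & 0.5 & 0.53 & 0.6\\ \hline
$\xi^{-17/21}\phi\,\Delta$ & 40 & 64 & 74 & 79 & 79 & 78 & 76 & 76 & 42
\end{tabular}

\vspace{0.2cm}
{\bf Table II}
\end{center}

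The range $\xi>0.1$ has weight at least $0.123\,(74\times0.43+42\times0.07)>4.2$ GeV$^2$. For $\xi<0.1$, Eq.~(\ref{island}) is an equality up to rounding and the integrand is below $75$, so the weight is less than $0.95$ GeV$^2$. Extra criteria cannot increase $W_{\rm exotic}$. Hence, among all domains,
\begin{equation}\label{ratio}
P\big(0.1<m_u/m_d<0.65\ \text{and}\ 0.18<v/v_0<2\big)>\frac{4.2}{4.2+0.95+1.1}>\frac23 .
\end{equation}
The observed ratio, $0.46$, lies in the flat part of the distribution.

\section{Conclusions}

We have replaced the comparison of probability densities in \cite{bk} by bounds on integrated probabilities. The $\mu^2>0$ loophole is closed by the cooling bound (\ref{w}), which holds even if these domains keep their baryons and have stable nuclei. The light-$s$ domains turn out to be the more serious problem for the type II model, where their weight grows with the cutoff. That problem disappears exactly when the leptons and the down-type quarks couple to different doublets. In the flipped model all exotic domains together carry less than $7\%$ of the probability.

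Three limitations should be kept in mind. First, the flipped model retains $Y_b\simeq Y_t$, and with it the partial explanation of $m_t/m_b$, but it gives up $Y_\tau\simeq Y_b$. Second, the cooling bound uses spherical isothermal clouds and the measure of \cite{msw}, with the same minimum halo mass in every domain. Third, Eq.~(\ref{ratio}) relies on the diproton and deuteron criteria, which studies of stars have called into question \cite{barnes,ag}. Without them Eq.~(\ref{main}) still holds, but $m_u/m_d$ is spread roughly uniformly in its logarithm between $10^{-2}$ and $0.5$.

\end{document}
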